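# A direct proof that there is no Katětov-minimal tall Borel ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grebík and Hrušák proved that no tall analytic ideal is Katětov below all tall $F_\sigma$ ideals. Hence there is no Katětov-minimal tall Borel ideal. Their proof rests on the $\mathbf\Pi^1_2$-completeness of tallness. We give a one-page elementary proof, which defines the required $F_\sigma$ ideal by recursion on finite sets and uses only compactness and Ramsey's theorem for pairs.

## 1. Introduction

We identify $n\in\omega$ with $\{0,\dots,n-1\}$ and $\mathcal P(\omega)$ with the Cantor space. Ideals on $\omega$ are proper and contain all finite sets. An ideal is *tall* if every infinite set has an infinite subset in it. It is *analytic* if it is a continuous image of $\omega^\omega$; in particular, Borel ideals are analytic. In the *Katětov order*, $\mathcal J\le_K\mathcal I$ means that some $f\colon\omega\to\omega$ satisfies $f^{-1}[A]\in\mathcal I$ for all $A\in\mathcal J$.

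We give a new proof of the following results of Grebík and Hrušák [2].

**Theorem.** *For every tall analytic ideal $\mathcal J$ there is a tall $F_\sigma$ ideal $\mathcal I$ such that $\mathcal J\not\le_K\mathcal I$.*

**Corollary.** *Every tall Borel ideal has a tall Borel ideal strictly below it in the Katětov order. So the tall Borel ideals have no minimal element, and in particular no least element.*

### Previous work

The proof in [2, §3] is indirect. It codes $F_\sigma$ ideals by points of the hyperspace of compact subsets of $2^\omega$. It then shows that the codes of tall ideals form a $\mathbf\Pi^1_2$-complete set, using a theorem of Becker, Kahane and Louveau on pointwise convergent subsequences ([1]; see [5, Theorem 37.14]). The codes of ideals above $\mathcal J$ form a $\mathbf\Sigma^1_2$ set, so the two sets differ because $\mathbf\Sigma^1_2\ne\mathbf\Pi^1_2$. I know of no other proof of the full result.

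Grebík and Hrušák remark that this argument "can be seen as somewhat unsatisfactory". In [2, §4] they construct a tall Borel ideal not above $\mathcal J$ directly, but only when $\mathcal J$ has a *Borel selector*, that is, a Borel map choosing inside each infinite set an infinite member of $\mathcal J$. This does not cover all cases. Grebík and Uzcátegui [3] showed that some tall $F_\sigma$ ideals have no Borel selector. Grebík and Vidnyánszky [4] gave explicit examples, and also proved that every tall analytic ideal contains a tall $F_\sigma$ ideal.

### What is new

We construct $\mathcal I$ directly from a parametrization of $\mathcal J$. The construction needs no selector and always gives an $F_\sigma$ ideal. It uses no coding of ideals, no complete or universal sets and no projective hierarchy, and it invokes none of the results above.

Two devices are borrowed.

- Putting the antichains of a tree into the ideal, and defeating each potential reduction $f$ on its own branch, comes from [2, §4].
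- Requiring a subset of a branch to be sparse enough to bound a witness, so that compactness yields a closed family, comes from [4]. The authors of [4] note that the underlying idea had appeared earlier, in work of Solovay among others.

The new ingredient is to let the witness refer to the ideal being defined. An infinite subset of the branch of $f$ becomes a generator of $\mathcal I$ exactly when it bounds a witness that $f$ is *not* a reduction of $\mathcal J$ to $\mathcal I$. If $f$ were a reduction, its branch would therefore contain no infinite member of $\mathcal I$, which is impossible because $\mathcal J$ is tall. So every $f$ has a witness, and this makes $\mathcal I$ tall. The apparent circularity is an ordinary recursion on finite sets.

## 2. Proof of the Theorem

Write $\mathcal J=\{A_g:g\in\omega^\omega\}$, where $g\mapsto A_g$ is continuous. Enumerate $\omega^{<\omega}$ without repetition as $s_0,s_1,\dots$. The *branch* of $f\in\omega^\omega$ is the infinite set
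$$B_f=\{n: s_n\text{ is an initial segment of }f\}.$$
Distinct branches have finite intersection. Call $X\subseteq\omega$ an *antichain* if the sequences $s_n$, $n\in X$, are pairwise incomparable.

**Definition.** A set $X\subseteq\omega$ is *small* if it is an antichain, or if there are $f,g\in\omega^\omega$ such that $X\subseteq B_f$ and, for all $m<n$ in $X$,
$$
g[m]\subseteq n\quad\text{and}\quad f^{-1}[A_g]\cap n\ \text{ is not a union of $m$ small sets.}\tag{$*$}
$$
In the second case we call $(f,g)$ a *witness* for $X$. Here $g[m]=\{g(i):i<m\}$.

Condition $(*)$ involves the smallness only of subsets of $\{0,\dots,n-1\}$. The empty set is small, being an antichain. So the definition determines the nonempty finite small sets by recursion on $\max X$, and these determine the infinite ones.

Singletons are small, being antichains. Subsets of small sets are small, since a witness for $X$ is a witness for each subset of $X$.

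Let $\mathcal K_m$ be the family of unions of $m$ small sets, with $\mathcal K_0=\{\emptyset\}$, and put
$$\mathcal I=\bigcup_{m\in\omega}\mathcal K_m .$$
The families $\mathcal K_m$ increase with $m$ and are closed under subsets. Thus $\mathcal I$ contains the finite sets and is closed under subsets and finite unions. That $\omega\notin\mathcal I$ follows from Step 2.

**Step 1. Each $\mathcal K_m$ is compact. Hence $\mathcal I$ is $F_\sigma$.**

Union is a continuous operation, so it suffices to show that the family of small sets is closed. Let $X$ be a limit of small sets. Each $X\cap k$ is then contained in a small set, so it is small. If $X$ is finite or an antichain, we are done. Otherwise, for all large $k$, the set $X\cap k$ is not an antichain and so has a witness $(f_k,g_k)$.

For each $n\in X$, the sequence $s_n$ is an initial segment of $f_k$ for all large $k$. As $X$ is infinite, the $f_k$ converge to some $f\in\omega^\omega$ with $X\subseteq B_f$.

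Given $i$, choose $m,n\in X$ with $i<m<n$. By $(*)$, $g_k(i)<n$ for all large $k$. So the $g_k$ are pointwise bounded, and a subsequence converges to some $g\in\omega^\omega$.

Fix $m<n$ in $X$. By continuity, all large $k$ in this subsequence satisfy
$$g_k[m]=g[m]\quad\text{and}\quad f_k^{-1}[A_{g_k}]\cap n=f^{-1}[A_g]\cap n .$$
Hence $(*)$ holds for $(f,g)$, and $X$ is small.

**Step 2. For every $f\in\omega^\omega$ there is $g$ with $f^{-1}[A_g]\notin\mathcal I$. Hence $\mathcal J\not\le_K\mathcal I$.**

Choose $A\in\mathcal J$ such that $B_f\cap f^{-1}[A]$ is infinite. Namely, take $A=f[B_f]$ if this set is finite, and otherwise take an infinite subset of it in the tall ideal $\mathcal J$.

If $f^{-1}[A]\notin\mathcal I$, we are done. Otherwise $f^{-1}[A]$ is a finite union of small sets, so $B_f$ contains an infinite small set $X$. As $X$ is not an antichain, it has a witness. This witness has the form $(f,g)$, since $B_f$ is the only branch containing $X$. By $(*)$, $f^{-1}[A_g]\notin\mathcal K_m$ for every $m\in X$. Since $X$ is unbounded, $f^{-1}[A_g]\notin\mathcal I$.

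**Step 3. $\mathcal I$ is tall.**

Let $X$ be infinite. By Ramsey's theorem, applied to comparability of the $s_n$, the set $X$ contains an infinite antichain or an infinite subset of a branch. Antichains are small, so we may assume that $X\subseteq B_f$ for some $f$. By Step 2, fix $g$ with $f^{-1}[A_g]\notin\mathcal I$.

For each $m$, the sets $f^{-1}[A_g]\cap n$ converge as $n\to\infty$ to a point outside the closed set $\mathcal K_m$. So for each $m$, condition $(*)$ holds for all sufficiently large $n$. We can therefore choose $n_0<n_1<\cdots$ in $X$, one at a time, so that $(*)$ holds for every pair $n_i<n_j$. Then $\{n_i:i\in\omega\}$ is an infinite small subset of $X$, with witness $(f,g)$. ∎

## 3. Proof of the Corollary

Let $\mathcal J$ be a tall Borel ideal, and let $\mathcal I$ be given by the Theorem. The ideal $\mathcal J\cap\mathcal I$ is Borel. It is tall, because every infinite set has an infinite subset in $\mathcal J$, which in turn has an infinite subset in $\mathcal I$. The identity map shows that $\mathcal J\cap\mathcal I\le_K\mathcal J$. Any map witnessing $\mathcal J\le_K\mathcal J\cap\mathcal I$ would also witness $\mathcal J\le_K\mathcal I$, so there is no such map. ∎

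## References

[1] H. Becker, S. Kahane and A. Louveau, *Some complete $\Sigma^1_2$ sets in harmonic analysis*, Trans. Amer. Math. Soc. 339 (1993), 323–336.

[2] J. Grebík and M. Hrušák, *No minimal tall Borel ideal in the Katětov order*, Fund. Math. 248 (2020), 135–145. Section numbers and the quotation refer to arXiv:1708.05322.

[3] J. Grebík and C. Uzcátegui, *Bases and Borel selectors for tall families*, J. Symbolic Logic 84 (2019), 359–375; arXiv:1710.08766.

[4] J. Grebík and Z. Vidnyánszky, *Tall $F_\sigma$ subideals of tall analytic ideals*, Proc. Amer. Math. Soc. 151 (2023), 4043–4046; arXiv:2009.13686.

[5] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.
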